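# Sharp weight conditions for the convergence of ZH-type nonmonotone descent methods for Kurdyka–Łojasiewicz optimization problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Zhang–Hager (ZH-type) nonmonotone descent method compares each new objective value with a running average, updated with weights $\tau_k\in(0,1]$. Its iterates are known to converge under the Kurdyka–Łojasiewicz (KL) property when $\inf_k\tau_k>0$. We replace this restriction by necessary and sufficient conditions on the weights. In the framework of Qian, Tao, Pan and Qi, bounded iterate sequences converge for all KL functions if and only if $\sum_{i\le k}\tau_i^{-1}=O(k)$. We also find the exact condition for each KL exponent $\theta\in[1/2,1)$, with rates. For $\tau_k\asymp k^{-\mu}$ it reads $\mu<(1-\theta)/\theta$. For the gradient method on KL functions with locally Lipschitz Hessian, the much weaker condition $k\tau_k\to\infty$ suffices. The order $1/k$ cannot be reached: with the arithmetic mean allowed by Zhang and Hager, the gradient method can have a whole segment of cluster points on a polynomial in two variables.

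## 1. Introduction

The KL property is the standard tool for proving that the whole iterate sequence of a nonconvex descent method converges; see [1, 3, 4, 5, 9]. The classical argument needs the objective to decrease at every step, and two popular line-search rules give this up. The rule of Grippo, Lampariello and Lucidi [10] compares the new value with the maximum of several recent values; its KL theory is developed in [14, 16]. The rule of Zhang and Hager [18] compares it with a weighted average of all past values.

Full convergence under the second rule was proved by Qian, Tao, Pan and Qi [15]. Kanzow and Lehmann [12] and Jia and Wang [11] then treated proximal gradient methods without global Lipschitz or boundedness assumptions, and [13] covers upper-$\mathcal C^2$ functions on submanifolds. To our knowledge, all existing KL analyses keep the weight $\tau_k$ of the newest value away from zero. The original method has no such restriction. It uses $\tau_k=1/Q_k$, where $Q_0=1$ and $Q_{k+1}=\eta_kQ_k+1$ with $\eta_k\in[0,1]$. Thus $\tau_k\to0$ when $\eta_k\to1$, and $\eta_k\equiv1$ gives the arithmetic mean, $\tau_k=1/(k+1)$. For nonconvex functions and such weights, [18] proves only that a subsequence of gradients tends to zero. This paper determines how small the weights may be.

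Consider the problem $\min_{x\in\mathbb X}\Phi(x)$, where $\mathbb X$ is a Euclidean space and $\Phi:\mathbb X\to(-\infty,\infty]$ is proper, lower semicontinuous (lsc) and bounded below. We study sequences $\{x^k\}_{k\ge0}\subset\operatorname{dom}\Phi$ satisfying the conditions of [15], with the lower bound on $\tau_k$ deleted.

- **H1.** For $k\ge1$, $\Phi(x^k)+a_k\|x^k-x^{k-1}\|^2\le C_{k-1}$ with $a_k\ge\underline a>0$. Here $C_0=\Phi(x^0)$ and $C_k=(1-\tau_k)C_{k-1}+\tau_k\Phi(x^k)$ with $\tau_k\in(0,1]$.

- **H2.** There is an integer $k_1\ge0$ such that, for $k>k_1$,
$$\operatorname{dist}(0,\partial\Phi(x^k))\le\frac1{b_k}\sum_{|i-k|\le k_1}\|x^i-x^{i-1}\|+\varepsilon_k,$$
where $b_k>0$, $\varepsilon_k\ge0$, $\sum_k\varepsilon_k<\infty$ and $\overline B:=\sup_{k>k_1}b_k^{-1}\sum_{|i-k|\le k_1}a_i^{-1/2}<\infty$.

- **H3.** Some subsequence satisfies $x^{k_j}\to\overline x\in\operatorname{dom}\Phi$ and $\limsup_j\Phi(x^{k_j})\le\Phi(\overline x)$.

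Most of our results use the following form of H3, which holds in the applications whenever the iterates are bounded.

- **H3′.** The sequence is bounded, and every convergent subsequence is as in H3.

To state the conditions on the weights, put $Q_k:=1/\tau_k$, $Q(I):=\sum_{k\in I}Q_k$, and
$$S_k:=\sum_{i=1}^kQ_i,\qquad \widehat\tau_k:=\min\{\tau_i: i\ge1,\ |i-k|\le k_1\},\qquad T_k:=1+\sum_{i=1}^k\widehat\tau_i .$$
For $\theta\in(1/2,1)$ and $n\ge0$, let
$$\beta:=\frac1{2\theta-1},\qquad J_n:=\{k\ge1:2^n\le T_{k-1}<2^{n+1}\},\qquad \omega_n:=\sqrt{2^{-n\beta}Q(J_n)} .$$

| Class of objectives | Condition on the weights | Case $\tau_k\asymp k^{-\mu}$ |
|---|---|---|
| all KL functions | $(\mathrm W)$: $S_k=O(k)$ | $\mu=0$ |
| KL exponent $\theta\in(1/2,1)$ | $(\mathrm W_\theta)$: $\sum_n\omega_n<\infty$ | $\mu<(1-\theta)/\theta$ |
| KL exponent $1/2$ | $(\mathrm W_{1/2})$: $\log S_k=o(T_k)$ | $\mu<1$ |

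Our main contribution is that these conditions are exact. Under H1, H2 and H3′, each implies convergence for its class (Theorems 3.3 and 3.5). The last two rows require a decay of $\varepsilon_k$ like that in [15]. If a weight sequence violates the condition, convergence fails for some function in the class (Theorem 3.8, for the usual relative error condition $k_1=0$). The convergence and rate theorems of [15] are special cases of our results (Remark 3.6).

The proof in [15] uses windows whose fixed length grows like $1/\inf_k\tau_k$, so it is unavailable here. We group the indices by the size of $C_k-\lim_iC_i$ instead, and derive a contracting recursion for the lengths of the groups.

Section 4 applies the results to the proximal gradient method (PGM). It then shows that the gradient method does better than the framework predicts, and that its critical order of weights is $1/k$ (Theorems 4.3 and 4.4). Section 5 concludes.

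## 2. Notation and preliminary results

We write $\partial$ for the limiting subdifferential, $|I|$ for the cardinality of $I$, and $K:=2k_1+1$. The letter $c$ denotes positive constants, independent of the running indices, that may change from line to line. The relation $\asymp$ means equality up to such constants. A sequence has *finite length* if $\sum_k\|x^k-x^{k-1}\|<\infty$.

**Definition 2.1.** For $\eta\in(0,\infty]$, let $\Upsilon_\eta$ be the set of continuous concave $\varphi:[0,\eta)\to\mathbb R_+$ with $\varphi(0)=0$ that are $C^1$ on $(0,\eta)$ with $\varphi'>0$. We say that $\Phi$ has the *KL property* at $\overline x\in\operatorname{dom}\Phi$ if, for some $\eta$ and $\varphi\in\Upsilon_\eta$,
$$\varphi'(\Phi(x)-\Phi(\overline x))\operatorname{dist}(0,\partial\Phi(x))\ge1\tag{2.1}$$
for all $x$ near $\overline x$ with $0<\Phi(x)-\Phi(\overline x)<\eta$. The property has *exponent* $\theta\in[0,1)$ if one can take $\varphi(s)=cs^{1-\theta}$. A *KL function* (of exponent $\theta$) has the property at every point of its domain.

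The property holds with exponent $0$ at noncritical points, so this agrees with the usual definition over $\operatorname{dom}\partial\Phi$. An exponent can always be increased, so our results for $\theta=1/2$ cover $\theta<1/2$.

**Lemma 2.2** ([5, Lemma 6]). *Let $\Phi$ be constant on a compact set $\Omega$ and have the KL property at each of its points. Then there are $\epsilon,\eta>0$ and $\varphi\in\Upsilon_\eta$ such that (2.1) holds whenever $\overline x\in\Omega$, $\operatorname{dist}(x,\Omega)<\epsilon$ and $0<\Phi(x)-\Phi(\overline x)<\eta$.*

If the exponent is $\theta$ throughout $\Omega$, a finite cover shows that one can take $\varphi(s)=cs^{1-\theta}$.

Under H1, define
$$D_k:=C_{k-1}-\Phi(x^k)\ge0,\qquad \xi_k:=\sqrt{D_k}.$$
Then $C_k=C_{k-1}-\tau_kD_k\ge\Phi(x^k)$. Hence $C_k$ decreases to a finite limit $C_\infty$, and $r_k:=C_k-C_\infty$ satisfies
$$r_k=\sum_{i>k}\tau_iD_i,\qquad \Phi(x^k)-C_\infty=r_{k-1}-D_k.\tag{2.2}$$
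Without a lower bound on $\tau_k$, this does not imply $D_k\to0$.

**Lemma 2.3.** *Let H1 and H2 hold.*

*(i) We have $\|x^k-x^{k-1}\|\le\xi_k/\sqrt{\underline a}$. For $k>k_1$, we have $\operatorname{dist}(0,\partial\Phi(x^k))\le\overline B\max_{|i-k|\le k_1}\xi_i+\varepsilon_k$.*

*(ii) If $I$ is a finite set of indices with least element $p\ge1$, then $\sum_{k\in I}\xi_k\le\sqrt{r_{p-1}Q(I)}$.*

*(iii) If H3 holds and $\sum_k\xi_k<\infty$, then the sequence has finite length, $x^k\to\overline x$, $\Phi(x^k)\to\Phi(\overline x)$ and $0\in\partial\Phi(\overline x)$.*

*Proof.* Part (i) follows from $\|x^i-x^{i-1}\|\le\xi_i/\sqrt{a_i}$. Part (ii) follows from (2.2) and the Cauchy–Schwarz inequality.

In (iii), part (i) gives finite length, $x^k\to\overline x$ and $\operatorname{dist}(0,\partial\Phi(x^k))\to0$. By (2.2), $\Phi(x^k)\to C_\infty$, and $C_\infty=\Phi(\overline x)$ by H3 and lower semicontinuity. The closedness of $\partial\Phi$ along sequences with converging function values [17, Proposition 8.7] gives $0\in\partial\Phi(\overline x)$. ∎

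If some $r_k$ is zero, then $\xi_i=0$ for $i>k$, and the convergence statements below are immediate. We therefore assume $r_k>0$ for all $k$. Given a starting index $p\ge1$, define the *level blocks*
$$\rho_n:=4^{-n}r_{p-1},\qquad I_n:=\{k\ge p:\rho_n/4<r_{k-1}\le\rho_n\}\qquad(n\ge0).\tag{2.3}$$
They are consecutive finite intervals, possibly empty, that partition $\{k\ge p\}$.

For $\varphi\in\Upsilon_\eta$ and $\rho_n<\eta$, put $\sigma_n:=\rho_n\varphi'(\rho_n/8)$. Concavity gives $\frac3{32}\sigma_n\le\varphi(\rho_n/8)-\varphi(\rho_{n+1}/8)$, so
$$\sum_{m\ge n}\sigma_m\le11\,\varphi(\rho_n).\tag{2.4}$$

## 3. Main results

We prove full convergence first, then the rates, and finally the necessity of the conditions. In Sections 3.1 and 3.2, the sequence $\{x^k\}$ satisfies H1 and H2.

### 3.1. Full convergence

The weights enter the basic estimate only through the maximal average
$$Q_p^*:=\sup_{N\ge1}\frac1N\sum_{k=p}^{p+N-1}Q_k .$$

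**Lemma 3.1.** *Let $\varphi\in\Upsilon_\eta$, $1\le p\le q$, $r_{p-1}<\eta$ and $Q_p^*\le M$. Suppose that*
$$\varphi'(\Phi(x^k)-C_\infty)\operatorname{dist}(0,\partial\Phi(x^k))\ge1$$
*whenever $p\le k<q$ and $\Phi(x^k)>C_\infty$. Then, with $\widehat c$ depending only on $M$, $k_1$ and $\overline B$,*
$$\sum_{k=p}^q\xi_k\le\widehat c\,\Big(\sqrt{r_{p-1}}+\varphi(r_{p-1})+\sum_{k\ge p}\varepsilon_k\Big).\tag{3.1}$$

*Proof.* Let $I_n':=I_n\cap[p,q]$, and set
$$N_n:=\sum_{m=0}^n|I_m'|,\qquad \Lambda_n:=\sqrt{\rho_nN_n},\qquad L_n:=\sum_{k\in I_n'}\xi_k,\qquad E_n:=\sum_{k\in I_n'}\varepsilon_k,$$
with $\Lambda_{-1}:=0$. Since $I_n'\subset[p,p+N_n-1]$, we have $Q(I_n')\le MN_n$. Lemma 2.3(ii) gives
$$L_n\le\sqrt M\,\Lambda_n.\tag{3.2}$$

Call $k\in I_n'$ *interior* if $k<q$ and all integers $i$ with $|i-k|\le k_1$ lie in $I_n'$. At most $K$ elements of $I_n'$ are not interior, and every interior index exceeds $k_1$. For an interior $k$, either $D_k\ge\rho_n/8$, or $\Phi(x^k)-C_\infty>\rho_n/8$ by (2.2). In the second case we use the hypothesis, the monotonicity of $\varphi'$ and Lemma 2.3(i). In both cases,
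$$1\le\sqrt{8/\rho_n}\,\xi_k+\varphi'(\rho_n/8)\Big(\overline B\sum_{|i-k|\le k_1}\xi_i+\varepsilon_k\Big).$$
Summing over the interior indices and multiplying by $\rho_n$ yields
$$\rho_n|I_n'|\le K\rho_n+\big(3\sqrt{\rho_n}+K\overline B\sigma_n\big)L_n+\sigma_nE_n .$$
The left side equals $\Lambda_n^2-\Lambda_{n-1}^2/4$. Insert (3.2), and use that $z^2\le az+b$ implies $z\le a+\sqrt b$ for $a,b\ge0$. This gives
$$\Lambda_n\le\tfrac12\Lambda_{n-1}+\sqrt M\big(3\sqrt{\rho_n}+K\overline B\sigma_n\big)+\sqrt{K\rho_n}+\tfrac12(\sigma_n+E_n).$$
Sum over $0\le n\le N$ and absorb the terms $\frac12\Lambda_{n-1}$ into the left side. By (2.4) and $\sum_n\sqrt{\rho_n}=2\sqrt{r_{p-1}}$, the sum $\sum_{n\le N}\Lambda_n$ has a bound of the form (3.1), uniformly in $N$. Now (3.2) proves (3.1). ∎

The next theorem needs neither boundedness nor the KL property away from $\overline x$.

**Theorem 3.2.** *Let H3 hold along a subsequence with $\sup_jQ^*_{k_j}<\infty$, and let $\Phi$ have the KL property at $\overline x$. Then $\{x^k\}$ has finite length, $x^k\to\overline x$, $\Phi(x^k)\to\Phi(\overline x)$ and $0\in\partial\Phi(\overline x)$.*

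*Proof.* Let $M:=\sup_jQ^*_{k_j}$. Since $\tau_{k_j}\ge1/M$, (2.2) gives $D_{k_j}\le Mr_{k_j-1}\to0$. Hence $\Phi(\overline x)=\lim_j\Phi(x^{k_j})=C_\infty$.

Let (2.1) hold with $\varphi\in\Upsilon_\eta$ on the open ball of radius $\epsilon$ about $\overline x$. Denote the right side of (3.1) by $\Delta_p$, and note that $\Delta_p\to0$. Choose $p=k_j$ so large that
$$r_{p-1}<\eta,\qquad \|x^p-\overline x\|+\Delta_p/\sqrt{\underline a}<\epsilon .$$
If $x^p,\dots,x^{q-1}$ lie in the ball, then Lemmas 3.1 and 2.3(i) show that $x^q$ does too. By induction, (3.1) holds for all $q\ge p$. Lemma 2.3(iii) completes the proof. ∎

**Theorem 3.3.** *If H3′ and $(\mathrm W)$ hold and $\Phi$ is a KL function, then $\{x^k\}$ has finite length and converges to a critical point.*

*Proof.* We use the argument of F. Riesz's rising sun lemma. Choose $M$ such that $S_k-Mk\to-\infty$. For every $l$, this sequence attains its maximum over $\{k\ge l\}$ at some index $k$. Then $S_{k+N}-S_k\le MN$ for all $N$, that is, $Q^*_{k+1}\le M$.

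Thus $Q_p^*\le M$ for infinitely many $p$. By H3′, a subsequence of these indices satisfies H3, and Theorem 3.2 applies. ∎

For example, $(\mathrm W)$ allows $\tau_k=1/k$ at the powers of two and $\tau_k=1/2$ elsewhere.

### 3.2. Convergence rate

With a KL exponent, the whole weight sequence may tend to zero. We assume that
$$\varepsilon_k=\begin{cases}O(e^{-\gamma T_k})\ \text{ for some }\gamma>0,&\theta=1/2,\\ O(T_k^{-\theta\beta}),&\theta\in(1/2,1),\end{cases}\tag{3.3}$$
and begin with the rate of $\{C_k\}$.

**Lemma 3.4.** *Let H3′ and (3.3) hold, let $T_k\to\infty$, and let $\Phi$ have the KL property of exponent $\theta\in[1/2,1)$ at every cluster point. If $\theta=1/2$, then $r_k=O(e^{-\kappa T_k})$ for some $\kappa>0$. If $\theta>1/2$, then $r_k=O(T_k^{-\beta})$.*

*Proof.* We first claim that, for all large $k$,
$$\max\{\Phi(x^k)-C_\infty,0\}^\theta\le c\operatorname{dist}(0,\partial\Phi(x^k)).$$
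Otherwise the inequality fails with $c=j$ at indices $k_j\to\infty$. Then $C_\infty<\Phi(x^{k_j})\le C_{k_j}$. By H3′, a further subsequence converges to a point where $\Phi=C_\infty$. This contradicts the KL property of exponent $\theta$ at that point.

By (2.2), either $D_k$ or $\Phi(x^k)-C_\infty$ is at least $r_{k-1}/2$. Also $r_{k-1}^{2\theta}\le r_{k-1}$ for large $k$. The claim and Lemma 2.3(i) therefore give $r_{k-1}^{2\theta}\le c\sum_{|i-k|\le k_1}D_i+c\varepsilon_k^2$. Hence, for large $k$,
$$\widehat\tau_kr_{k-1}^{2\theta}\le c\sum_{|i-k|\le k_1}\tau_iD_i+c\,\widehat\tau_k\varepsilon_k^2.\tag{3.4}$$

Let $k(t):=\min\{k:T_k\ge t\}$ and $R(t):=r_{k(t)}$. The function $R$ is nonincreasing, and $R(T_k)=r_k$. Take $t$ large and $t'>t+K$, and sum (3.4) over $k(t)+k_1<k\le k(t')$. Since $T_{k(t)+k_1}\le t+K$, the $\widehat\tau_k$ in this range add up to at least $t'-t-K$. By (2.2), the double sum of $\tau_iD_i$ is at most $KR(t)$. Thus
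$$R(t')^{2\theta}\le\frac{cKR(t)}{t'-t-K}+c\sup_{k\ge k(t)}\varepsilon_k^2 .$$

**Case 1: $\theta=1/2$.** For $t'=t+h$ with a large fixed $h$, we get $R(t+h)\le\frac12R(t)+ce^{-2\gamma t}$. So $R$ decays exponentially.

**Case 2: $\theta>1/2$.** Take $t'=2t$ and put $z(t):=t^\beta R(t)$. Since $2\theta\beta=\beta+1$, we get $z(2t)^{2\theta}\le c(z(t)+1)$ for large $t$. As $2\theta>1$, the sequence $z(2^n)$ is bounded. Monotonicity gives $R(t)=O(t^{-\beta})$. ∎

**Theorem 3.5.** *Let $\theta\in[1/2,1)$. Suppose that H3′, (3.3) and $(\mathrm W_\theta)$ hold, and that $\Phi$ has the KL property of exponent $\theta$ at every cluster point. Then $\{x^k\}$ has finite length and converges to a critical point $\overline x$. Moreover:*

*(i) If $\theta=1/2$, then $\|x^k-\overline x\|=O(e^{-\kappa'T_k})$ for some $\kappa'>0$.*

*(ii) If $\theta>1/2$, then $\|x^k-\overline x\|\le c\sum_{m\ge n}\omega_m$ for $k\in J_n$.*

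*(iii) If $\theta>1/2$ and $S_k=O(k^{1+\mu})$ with $0\le\mu<(1-\theta)/\theta$, then $(\mathrm W_\theta)$ holds automatically, and*
$$\|x^k-\overline x\|=O(k^{-\nu}),\qquad \nu:=\frac{1-\theta-\mu\theta}{2\theta-1}.$$

*Proof.* Each condition forces $T_k\to\infty$. For $\theta=1/2$ this follows from $S_k\ge k$. For $\theta>1/2$, a bounded $T_k$ would make some $J_n$ infinite, and the corresponding $\omega_n$ infinite as well. So Lemma 3.4 applies.

(i) Let $J_n':=\{k\ge1:n\le T_{k-1}<n+1\}$ for $n\ge1$. By $(\mathrm W_{1/2})$, $Q(J_n')\le e^{o(n)}$. Lemmas 2.3(ii) and 3.4 give $\sum_{k\in J_n'}\xi_k\le ce^{-\kappa n/4}$. Sum over $n$ and apply Lemma 2.3(i) and (iii).

(ii) The same lemmas give $\sum_{k\in J_n}\xi_k\le c\omega_n$, and we conclude in the same way.

(iii) By the Cauchy–Schwarz inequality,
$$k^2\le T_k\sum_{i\le k}\widehat\tau_i^{-1}\le KT_kS_{k+k_1},$$
so $k^{1-\mu}\le cT_k$. Every $k\in J_n$ therefore satisfies $k\le c2^{n/(1-\mu)}$. This gives $Q(J_n)\le c2^{n(1+\mu)/(1-\mu)}$, and hence $\omega_n\le c2^{-n\nu/(1-\mu)}$. Since $\nu>0$, condition $(\mathrm W_\theta)$ holds, and (ii) gives the rate. ∎

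**Remark 3.6.** If $\tau_k\ge\tau>0$, then $Q_p^*\le1/\tau$ for all $p$, and Theorem 3.2 reduces to the convergence theorem of [15]. Its conclusion implies H3′ with a single cluster point. Since $T_k\asymp k$, Theorem 3.5 with $\mu=0$ then gives the rates of [15], under the same assumptions on $\varepsilon_k$.

Theorem 3.5 also shows that $S_k=k^{1+o(1)}$ suffices for all exponents at once when $\varepsilon_k\equiv0$. For instance, $\tau_k\asymp(\log k)^{-10}$ works for every semialgebraic or real analytic objective.

### 3.3. Necessity of the weight conditions

The next lemma reduces the construction of counterexamples to a question about scalar sequences.

**Lemma 3.7.** *Fix the weights. Let $D_k=\xi_k^2$ with $\xi_k>0$, $\xi_k\to0$ and $\sum_k\xi_k=\infty$. Suppose that $r_k:=\sum_{i>k}\tau_iD_i$ is finite, and that some $\varphi\in\Upsilon_\infty$ satisfies*
$$\varphi'(r_{k-1})\,\xi_k\ge1\qquad(k\ge1).\tag{3.5}$$
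*Then there are a proper lsc KL function $\Phi$ on $\mathbb R^2$, bounded below, and a sequence satisfying H1, H2 and H3′ with $k_1=0$ and $\varepsilon_k\equiv0$, whose cluster set is $[0,1]\times\{0\}$. If $\varphi(s)=cs^{1-\theta}$, then $\Phi$ has exponent $\theta$.*

*Proof.* Put $f_0:=r_0$ and $f_k:=r_{k-1}-D_k$. Then $f_k\to0$. Fix $b>\sup_k|f_k|$, and let $\zeta_0:=\xi_1$ and $\zeta_k:=\min\{\xi_k,\xi_{k+1}\}$.

The set $Z:=\{f_k:f_k\ne0\}\cup\{-2^{-j}b:j\ge1\}$ accumulates only at $0$. For $z\in Z$, define
$$m(z):=\begin{cases}\varphi'(z),&z>0,\\ \max\big(\{1/|z|\}\cup\{1/\xi_k:k\ge1,\ f_k=z\}\big),&z<0.\end{cases}$$
Choose a continuous $\chi:[-b,b]\setminus\{0\}\to(0,\infty)$ with $\chi=m$ on $Z$, with $\chi\le\varphi'$ on $(0,b]$, and with
$$\int_{2^{-j}b\le|s|\le2^{1-j}b}\chi(s)\,ds\le2^{-j}\min\big(\{1\}\cup\{\zeta_k:|f_k|\ge2^{-j}b\}\big)\qquad(j\ge1).$$
This is possible because each minimum is over a finite set and each domain of integration contains finitely many points of $Z$. One takes a sufficiently small positive function and adds a narrow spike at each point of $Z$.

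The function $U(s):=\int_0^s\chi$ is continuous and strictly increasing, and $|U(f_k)|\le\zeta_k$. Define
$$\Phi(w,u):=U^{-1}(u)\quad\text{if }U(-b)\le u\le U(b),\qquad \Phi(w,u):=\infty\quad\text{otherwise}.$$
This function is bounded below and continuous on its closed domain. At interior points with $u\neq0$, we have $\|\nabla\Phi\|=1/\chi(\Phi)$. Hence the KL property holds with exponent $0$ where $u\ne0$, including on the two boundary lines. Where $u=0$ it holds with $\varphi$, because $\chi\le\varphi'$. The points $(w,0)$ are critical, since $\chi(-2^{-j}b)\to\infty$.

Let $x^k:=(w_k,U(f_k))$, with $w_0=0$ and $w_k=w_{k-1}\pm\xi_k$. Use the plus sign until $w_k\ge1$, then the minus sign until $w_k\le0$, and so on. The sequence is bounded with cluster set $[0,1]\times\{0\}$, and H3′ holds by continuity.

We have $\Phi(x^k)=f_k$, and $C_k=r_k$ by induction. Since $|U(f_k)-U(f_{k-1})|\le2\xi_k$,
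$$\xi_k\le\|x^k-x^{k-1}\|\le\sqrt5\,\xi_k .$$
So H1 holds with $a_k=1/5$.

Finally, $\operatorname{dist}(0,\partial\Phi(x^k))\le\xi_k$. For $f_k>0$ this follows from $1/\varphi'(f_k)\le1/\varphi'(r_{k-1})$ and (3.5). For $f_k<0$ it follows from the definition of $m$. For $f_k=0$ the point is critical. So H2 holds with $b_k=1$. ∎

**Theorem 3.8.** *Let $k_1=0$ and let $\{\tau_k\}\subset(0,1]$ be arbitrary.*

*(i) If $(\mathrm W)$ fails, there are a KL function on $\mathbb R^2$ and a nonconvergent sequence satisfying H1, H2 and H3′ with these weights and $\varepsilon_k\equiv0$.*

*(ii) If $\theta\in[1/2,1)$ and $(\mathrm W_\theta)$ fails, there is such an example with a KL function of exponent $\theta$.*

*Proof.* We construct the data of Lemma 3.7. If $\sum_k\tau_k<\infty$, take $D_k=1/k$. Then $r_{k-1}\le cD_k$, so for any $\theta\ge1/2$ a large multiple of $s^{1-\theta}$ satisfies (3.5). From now on assume $T_k\to\infty$.

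Suppose we have consecutive nonempty finite intervals $B_n$ partitioning $\{k\ge1\}$, and numbers $\rho_n>0$, $t_n\ge1$ and $c_0$, such that
$$\sum_{k\in B_n}\tau_k\le t_n,\qquad \sum_{m\ge n}\rho_m\le c_0\rho_n,\qquad \sum_n\sqrt{\rho_nQ(B_n)}=\infty .$$
Choose $0\le\lambda_n\le\sqrt{\rho_nQ(B_n)}$ with $\lambda_n\to0$ and $\sum_n\lambda_n=\infty$. Set
$$D_k:=\frac{\rho_n}{t_n}+\Big(\frac{\lambda_nQ_k}{Q(B_n)}\Big)^2\qquad(k\in B_n).$$
Then $D_k\to0$, $\sum_{k\in B_n}\xi_k\ge\lambda_n$ and $\sum_{k\in B_n}\tau_kD_k\le2\rho_n$. Thus $r_{k-1}\le2c_0\rho_n$ on $B_n$, and (3.5) holds provided that
$$\varphi'(2c_0\rho_n)\ge\sqrt{t_n/\rho_n}\quad\text{for all }n.\tag{3.6}$$

**Case 1: $(\mathrm W)$ fails.** Choose $0=N_0<N_1<\cdots$ such that $B_n:=(N_{n-1},N_n]$ satisfies $Q(B_n)\ge4^nN_n$. Take $t_n=N_n$, $\rho_n=4^{-n}/N_n$, $c_0=2$, and
$$\varphi(s):=4e\sum_{n\ge1}2^{-n}\big(1-e^{-s/(4\rho_n)}\big).$$
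The series converges uniformly, and its derivative converges locally uniformly on $(0,\infty)$. So $\varphi\in\Upsilon_\infty$. Moreover, $\varphi'(4\rho_n)\ge2^{-n}/\rho_n=\sqrt{t_n/\rho_n}$.

**Case 2: $(\mathrm W_\theta)$ fails and $\theta>1/2$.** Take $B_n=J_n$, $t_n=2^{n+1}$ and $\rho_n=2^{-n\beta}$. Then $\sqrt{t_n/\rho_n}=\sqrt2\,\rho_n^{-\theta}$, so a large multiple of $s^{1-\theta}$ satisfies (3.6).

**Case 3: $(\mathrm W_{1/2})$ fails.** Take $B_n=J_n'$ from the proof of Theorem 3.5, $t_n=2$ and $\rho_n=e^{-\kappa n}$. The series $\sum_n\sqrt{\rho_nQ(B_n)}$ diverges for some $\kappa>0$. Indeed, otherwise $Q(J_n')=O(e^{\kappa n})$ for every $\kappa>0$, which would give $\log S_k=o(T_k)$. A large multiple of $\sqrt s$ satisfies (3.6). ∎

The functions just constructed are irregular. For power weights, a smooth convex function already attains both the threshold and the rate of Theorem 3.5(iii).

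**Example 3.9.** Let $\theta\in(1/2,1)$, $\tau_k\asymp k^{-\mu}$, $k_1=0$, and
$$\Phi(w,u,v):=|u|^{1/(1-\theta)}+v^2/2 .$$
This function has KL exponent $\theta$. For small $r_0>0$, put $\xi_0:=r_0^\theta$ and $z_0:=r_0-\xi_0^2/2$. For $k\ge1$, put
$$\xi_k:=r_{k-1}^\theta,\qquad r_k:=r_{k-1}-\tau_k\xi_k^2,\qquad z_k:=r_{k-1}-\tfrac32\xi_k^2 .$$
Let $x^k:=(w_k,z_k^{1-\theta},(-1)^k\xi_k)$, with $w_0=0$ and $w_k=w_{k-1}\pm\xi_k$. Then $C_k=r_k$ and $D_k=\xi_k^2$. From $r_k^{1-2\theta}-r_{k-1}^{1-2\theta}\asymp\tau_k$ we get $\xi_k\asymp T_k^{-\theta\beta}$.

Since $z_k\asymp r_k\asymp r_{k+1}$ and $0\le z_k-z_{k+1}\le\xi_k^2$, the steps $d^k:=x^{k+1}-x^k$ satisfy
$$\|d^k\|\asymp\|\nabla\Phi(x^k)\|\asymp\xi_k\asymp\xi_{k+1},\qquad \langle\nabla\Phi(x^k),d^k\rangle\le-\xi_k^2 .$$
So H1 and H2 hold, and the $d^k$ also satisfy the direction assumption of [18].

If $\mu\ge(1-\theta)/\theta$, then $\sum_k\xi_k=\infty$, and the signs used in Lemma 3.7 give a bounded nonconvergent sequence. If $\mu<(1-\theta)/\theta$, using only plus signs gives $\|x^k-\overline x\|\asymp k^{-\nu}$. For $u^4+v^2/2$, the threshold is $\mu=1/3$.

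## 4. Applications of the iterative framework

### 4.1. Convergence of PGM with small weights

Consider $\Phi=f+g$, where $f:\mathbb X\to\mathbb R$ has a locally Lipschitz gradient, $g$ is proper, lsc and has an affine minorant, and $\Phi$ is bounded below. The following is the method of [8, 12], with arbitrary weights.

**Algorithm 1.** Fix $0<\alpha_{\min}\le\alpha_{\max}$, $\delta\in(0,1/2)$, $\varsigma\in(0,1)$ and $x^0\in\operatorname{dom}g$. Set $C_0=\Phi(x^0)$. For $k=0,1,\dots$:

1. Choose a trial step $\alpha_k\in[\alpha_{\min},\alpha_{\max}]$.
2. Compute a minimizer $x^{k+1}$ of $\langle\nabla f(x^k),x-x^k\rangle+\frac1{2\alpha_k}\|x-x^k\|^2+g(x)$.
3. If $\Phi(x^{k+1})>C_k-\frac\delta{\alpha_k}\|x^{k+1}-x^k\|^2$, replace $\alpha_k$ by $\varsigma\alpha_k$ and return to step 2.
4. Choose $\tau_{k+1}\in(0,1]$ and set $C_{k+1}=(1-\tau_{k+1})C_k+\tau_{k+1}\Phi(x^{k+1})$.

**Theorem 4.1.** *Let the sequence of Algorithm 1 be bounded. Then $\inf_k\alpha_k>0$, and H1, H2 and H3′ hold with $k_1=0$ and $\varepsilon_k\equiv0$. Consequently, the sequence has finite length and converges to a critical point in each of the following cases:*

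*(i) $\Phi$ is a KL function and $(\mathrm W)$ holds.*

*(ii) $\Phi$ has KL exponent $\theta\in[1/2,1)$ and $(\mathrm W_\theta)$ holds. The rates of Theorem 3.5 then apply.*

*Proof.* Since $\Phi(x^k)\le C_0$, the values $g(x^k)$ are bounded above. A trial point $x^+$ computed with step $\alpha\le\alpha_{\max}$ satisfies
$$\langle\nabla f(x^k),x^+-x^k\rangle+\tfrac1{2\alpha}\|x^+-x^k\|^2+g(x^+)\le g(x^k).$$
Because $g$ has an affine minorant, all iterates and trial points lie in one ball. Let $L>0$ be a Lipschitz constant of $\nabla f$ there. Then
$$\Phi(x^+)\le\Phi(x^k)-\tfrac12(\alpha^{-1}-L)\|x^+-x^k\|^2 .$$
As $\Phi(x^k)\le C_k$, every $\alpha\le(1-2\delta)/L$ is accepted. Hence $\inf_k\alpha_k>0$.

H1 holds with $a_k=\delta/\alpha_{\max}$. H2 follows from
$$\nabla f(x^k)-\nabla f(x^{k-1})-\alpha_{k-1}^{-1}(x^k-x^{k-1})\in\partial\Phi(x^k).$$
Any cluster point $\overline x$ lies in $\operatorname{dom}g$ by lower semicontinuity. Comparing $x^k$ with $\overline x$ in step 2 gives $g(x^k)\le g(\overline x)+c\|x^k-\overline x\|$, which proves H3′. Now apply Theorems 3.3 and 3.5. ∎

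Like the corresponding result of [15], and unlike [11, 12], this theorem assumes bounded iterates. The gain is in the weights.

### 4.2. Convergence of the gradient method with small weights

Now let $g=0$, so that $x^{k+1}=x^k-\alpha_k\nabla f(x^k)$. Assume that $f$ is $C^2$ with locally Lipschitz Hessian and that $\{x^k\}$ is bounded.

Gradient steps overshoot only in directions of large positive curvature. We remove this oscillation by a modified Newton step, used only in the analysis. Let $G_k:=\nabla f(x^k)$, $H_k:=\nabla^2f(x^k)$, $\lambda:=1/\alpha_{\max}$ and $\psi(t):=1/\max\{t,\lambda\}$. Define
$$y^k:=x^k-\psi(H_k)G_k,\qquad h_k:=f(y^k)-C_\infty,\qquad \pi_k:=\|\nabla f(y^k)\|,$$
where $\psi$ acts on the eigenvalues of $H_k$. A related idea, following the projections of gradient iterates onto a "ravine" manifold, appears in [7]. Here no manifold or spectral gap is needed.

**Lemma 4.2.** *There is $c_*\ge1$ such that the following hold for all $k\ge1$.*

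*(i) $\|G_k\|+\|x^k-y^k\|\le c_*\sqrt{D_k}$ and $|h_k-r_{k-1}|\le c_*D_k$.*

*(ii) If $c_*D_k\le1$, then $h_k\le r_{k-1}-D_k$.*

*(iii) $\|y^{k+1}-y^k\|\le c_*(\pi_k+D_k)$ and $h_{k+1}\le h_k-\pi_k^2/c_*+c_*D_k^2$.*

*Proof.* Put $\gamma_k:=\|G_k\|$. All $x^k$ and $y^k$ lie in one ball, so the estimates below are uniform in $k$. Step 3 and $\inf_k\alpha_k>0$ give $\gamma_{k-1}^2=O(D_k)$. The Lipschitz continuity of $\nabla f$ gives $\gamma_k=O(\gamma_{k-1})$. Hence $\gamma_k^2=O(D_k)$.

By Taylor's formula,
$$f(x^k)-f(y^k)=\big\langle G_k,\big(\psi(H_k)-\tfrac12H_k\psi(H_k)^2\big)G_k\big\rangle+O(\gamma_k^3).$$
We have $\psi(t)-t\psi(t)^2/2\ge\psi(t)/2$, and the $H_k$ are bounded. So this difference is $O(\gamma_k^2)$, and it is nonnegative when $\gamma_k$ is small. With (2.2), this proves (i) and (ii).

The map $H\mapsto\psi(H)$ is Lipschitz on symmetric matrices. Indeed, $\psi$ is Lipschitz, and if $(\mu_i,e_i)$ and $(\mu_j',e_j')$ are orthonormal eigensystems of $H$ and $H'$, then
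$$\|\psi(H)-\psi(H')\|_F^2=\sum_{i,j}(\psi(\mu_i)-\psi(\mu_j'))^2\langle e_i,e_j'\rangle^2\le c\|H-H'\|_F^2 .$$
Thus $\psi(H_{k+1})=\psi(H_k)+O(\gamma_k)$. Also $G_{k+1}=G_k-\alpha_kH_kG_k+O(\gamma_k^2)$. With $P_k:=G_k-H_k\psi(H_k)G_k$, we obtain
$$y^{k+1}-y^k=-\alpha_kP_k+O(\gamma_k^2),\qquad \nabla f(y^k)=P_k+O(\gamma_k^2).\tag{4.1}$$
This proves the first inequality in (iii).

Since $1-t\psi(t)=0$ for $t\ge\lambda$, we have $\langle P_k,H_kP_k\rangle\le\lambda\|P_k\|^2$. Moreover $\|P_k\|=O(\gamma_k)$, and the Hessian equals $H_k+O(\gamma_k)$ on the segment $[y^k,y^{k+1}]$. Taylor's formula and (4.1) give
$$\begin{aligned}h_{k+1}-h_k&=-\alpha_k\|P_k\|^2+\tfrac12\alpha_k^2\langle P_k,H_kP_k\rangle+O(\|P_k\|\gamma_k^2+\gamma_k^4)\\&\le-\tfrac14\alpha_k\|P_k\|^2+O(\gamma_k^4),\end{aligned}$$
where we used $\alpha_k\lambda\le1$ and Young's inequality. Since $\pi_k^2\le2\|P_k\|^2+O(\gamma_k^4)$, the second inequality in (iii) follows. ∎

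**Theorem 4.3.** *In the setting of this subsection, let $f$ be a KL function and let $k\tau_k\to\infty$. Then $\{x^k\}$ converges to a critical point $\overline x$. If $f$ has exponent $\theta\in(1/2,1)$, then*
$$\|x^k-\overline x\|=O\big(k^{-(1-\theta)/(2\theta-1)}\big),$$
*which is the rate known for monotone methods.*

*Proof.* Let $\mathbb B$ be a closed ball containing all $x^k$ and $y^k$. Since $\sum_k\tau_k=\infty$, (2.2) gives $\liminf_kD_k=0$. So the compact set $\Omega:=\{x\in\mathbb B:f(x)=C_\infty\}$ is nonempty. By compactness, points of $\mathbb B$ with value close to $C_\infty$ are close to $\Omega$. Lemma 2.2 therefore yields $\eta>0$ and $\varphi\in\Upsilon_\eta$ such that
$$\varphi'(h_k)\pi_k\ge1\quad\text{whenever }0<h_k<\eta .\tag{4.2}$$

Use the blocks (2.3) with $p=1$, and let $N_n:=\sum_{m\le n}|I_m|$ and $\Lambda_n:=\sqrt{\rho_nN_n}$. Throughout, $n$ is large. Put
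$$c_1:=\frac1{16c_*},\qquad m_n:=\big\lceil4c_*\rho_n\varphi'(\rho_n/8)^2\big\rceil+3 .$$
Then $\rho_nm_n\le4c_*\sigma_n^2+4\rho_n$. By (2.4), $\sum_n\sqrt{\rho_nm_n}<\infty$.

**Step 1: every set $V\subset I_n$ of $m_n$ consecutive indices satisfies $\sum_{k\in V}D_k>c_1\rho_nm_n$.**

Suppose not. Since $\rho_nm_n\to0$, we have $c_*\sum_{k\in V}D_k\le1/2$. By Lemma 4.2(ii), $z_k:=\rho_n-h_k\ge D_k$ on $V$. Lemma 4.2(iii) then gives
$$z_{k+1}\ge(1-c_*D_k)z_k+\pi_k^2/c_*\qquad(k\in V).$$
As $\prod_{k\in V}(1-c_*D_k)\ge1/2$, it follows that
$$z_l\ge\frac1{2c_*}\sum_{k\in V,\ k<l}\pi_k^2\qquad(l\in V).$$
At least $m_n/2$ indices in $V$ satisfy $D_k\le2c_1\rho_n$. For these, Lemma 4.2(i) and (ii) give $\rho_n/8<h_k\le\rho_n$, so $\pi_k\ge1/\varphi'(\rho_n/8)$ by (4.2). If $l$ is the last of them, then
$$\rho_n\ge z_l\ge\frac{m_n/2-1}{2c_*\varphi'(\rho_n/8)^2}.$$
This contradicts the definition of $m_n$.

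**Step 2: $\sum_n\Lambda_n<\infty$ and $\sum_kD_k<\infty$.**

Fix $\epsilon\in(0,1/2]$. For large $n$ and $k\in I_n$, we have $\tau_k\ge1/(c_1\epsilon k)\ge1/(c_1\epsilon N_n)$. Also $\sum_{k\in I_n}\tau_kD_k\le\rho_n$. Applying Step 1 to $\lfloor|I_n|/m_n\rfloor$ disjoint sets, we obtain
$$c_1\rho_n(|I_n|-m_n)\le\sum_{k\in I_n}D_k\le c_1\epsilon\rho_nN_n .\tag{4.3}$$
Consequently,
$$(1-\epsilon)N_n\le N_{n-1}+m_n .\tag{4.4}$$
For $\epsilon=1/2$ this gives $\Lambda_n\le\Lambda_{n-1}/\sqrt2+\sqrt{2\rho_nm_n}$. Hence $\sum_n\Lambda_n<\infty$, and (4.3) gives $\sum_kD_k<\infty$.

**Step 3: convergence.**

By Lemma 4.2(i), $h_k\to0$. Let $p$ be any index with $c_*\sum_{k\ge p}D_k\le1/2$, and let $d:=\max_{k\ge p}D_k$. For $k\ge p$, summing Lemma 4.2(iii) and then using (ii) gives
$$0\le\frac1{c_*}\sum_{i\ge k}\pi_i^2\le h_k+\frac d2\le r_{p-1}-D_k+\frac d2 .$$
First choose $k$ with $D_k=d$, and then choose $k=p$. This shows that
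$$\max_{k\ge p}D_k\le2r_{p-1},\qquad \sum_{k\ge p}\pi_k^2\le2c_*r_{p-1}.\tag{4.5}$$
By the Cauchy–Schwarz inequality, $\sum_{k\in I_n}\pi_k\le\sqrt{2c_*}\,\Lambda_n$. With (4.3) and Lemma 4.2(iii), we get $\sum_{k\in I_n}\|y^{k+1}-y^k\|=O(\Lambda_n)$. So $y^k$ converges to some $\overline x$. By Lemma 4.2(i), $x^k\to\overline x$ and $\nabla f(\overline x)=0$.

**Step 4: the rate.**

For $\varphi(s)=cs^{1-\theta}$, we have $m_n=O(\rho_n^{1-2\theta})$. Choose $\epsilon$ with $(1-\epsilon)4^{2\theta-1}>1$. Then (4.4) gives $N_n=O(\rho_n^{1-2\theta})$, so $\Lambda_n=O(\rho_n^{1-\theta})$.

For $k\in I_n$, Step 3 and Lemma 4.2(i) give $\|x^k-\overline x\|=O(\rho_n^{1/2}+\rho_n^{1-\theta})=O(\rho_n^{1-\theta})$. Finally, $k\le N_n$ implies $\rho_n=O(k^{-\beta})$. ∎

The weights of Zhang and Hager always satisfy $Q_k\le k+1$, and Theorem 4.3 covers every choice with $Q_k=o(k)$. The next theorem, proved in the Appendix, shows that $o(k)$ cannot be replaced by $O(k)$.

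**Theorem 4.4.** *Let $f(w,v):=\frac12(v+wv^2)^2$, $g=0$, $\delta\in(0,1/2)$ and $[\alpha_{\min},\alpha_{\max}]\supset[1/2,3]$. Suppose that $\tau_k\in(0,1)$ and*
$$A:=\limsup_{k\to\infty}k\tau_k<\frac{1+4\delta}{6\delta}.$$
*Then there are a starting point and trial steps, all accepted without backtracking, for which the sequence of Algorithm 1 is bounded and has cluster set $[0,1]\times\{0\}$.*

This $f$ has KL exponent $1/2$, because the gradient of $v+wv^2$ never vanishes. The hypothesis holds for the arithmetic mean $\tau_k=1/(k+1)$ with every $\delta\in(0,1/2)$. It also holds for any weights $\tau_k=O(1/k)$ in $(0,1)$ once $\delta$ is small. The trial steps are constructed for the purpose, and we make no claim about particular rules such as Barzilai–Borwein steps.

## 5. Conclusion

We characterized the weight sequences for which the ZH-type framework guarantees convergence of bounded iterates, both for all KL functions and for each exponent $\theta\in[1/2,1)$. For power weights and $\theta>1/2$, the rate obtained is attained by a convex function. For the gradient method with locally Lipschitz Hessian, $k\tau_k\to\infty$ suffices for every KL function, while weights of order $1/k$ can fail on a polynomial. We do not know whether the same threshold holds for proximal gradient steps with a nonsmooth semialgebraic $g$.

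## Appendix: Proof of Theorem 4.4

Oscillating gradient steps are known to drift along a manifold of minimizers [2, 6]. Here we control the direction of the drift by making the oscillation slightly asymmetric.

**Construction.** Choose $q\in(1,3/2]$ so close to $1$ that
$$\kappa:=1-\frac{q^{-6}}{1+4\delta}\quad\text{satisfies}\quad\kappa A<\frac23 .$$
Let $e_k:=(k+l)^{-1/3}$. We will fix a large integer $l$, then a large $P\ge2$, and then a small $t>0$. Start from $x^0=(0,Pt)$. For odd $k$, prescribe
$$v_k=te_k,\qquad v_{k+1}=-s_kte_{k+1},\qquad s_k\in\{q,1/q\}.$$
The gradient step with $\alpha_k:=(v_k-v_{k+1})/\partial_vf(x^k)$ produces the prescribed $v_{k+1}$, and it gives
$$w_{k+1}=w_k-\frac{(v_k-v_{k+1})v_k^2}{1+2w_kv_k}.\tag{A.1}$$
As long as $|w_k|\le2$, we have, uniformly in $k$ as $t\to0$,
$$f(x^k)=(1+O(t))\frac{v_k^2}2,\qquad \partial_vf(x^k)=(1+O(t))v_k,\qquad \|\nabla f(x^k)\|^2=(1+O(t))v_k^2 .\tag{A.2}$$

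**The drift.** For odd $k$, two applications of (A.1) give
$$w_{k+2}-w_k=\frac{t^3}{k+l}\Big[(1+s_k)(s_k^2-1)+O(1/l)+O(t)\Big].$$
For large $l$ and small $t$, this has the sign of $s_k-1$, and its modulus is comparable to $t^3/(k+l)$.

Take $s_k=q$ until $w_k\ge1$ at an odd index, then $s_k=1/q$ until $w_k\le0$ at an odd index, and so on. Each phase ends because the harmonic series diverges. Every increment in (A.1) is $O(t^3)$, so $|w_k|\le2$ holds for all $k$ by induction when $t$ is small. The increments and $v_k$ tend to zero. Hence the cluster set is $[0,1]\times\{0\}$.

We have $\alpha_0=1-e_1/P$, and $\alpha_k=(1+O(t))(1+|v_{k+1}/v_k|)$ for $k\ge1$. Since $|v_{k+1}/v_k|\le q$, all steps lie in $[1/2,3]$ for small $t$.

**Acceptance.** We must show that $f(x^{k+1})+\delta\alpha_k\|\nabla f(x^k)\|^2\le C_k$ for all $k$. Put
$$\underline C_k:=\tfrac12q^3(1+4\delta)t^2e_k^2 .$$
For $k\ge1$ and small $t$, (A.2) gives
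$$f(x^{k+1})+\delta\alpha_k\|\nabla f(x^k)\|^2=(1+O(t))\Big(\frac{v_{k+1}^2}2+\delta|v_k|(|v_k|+|v_{k+1}|)\Big)\le\underline C_k,$$
and
$$f(x^k)\ge\tfrac12q^{-3}t^2e_k^2=(1-\kappa)\underline C_k .$$
So for $k\ge1$ it suffices to prove $C_k\ge\underline C_k$.

We have $k(e_{k-1}^2/e_k^2-1)\to2/3>\kappa A$ and $\tau_k\to0$. Hence there is $k_2\ge1$, independent of $P$ and $t$, such that
$$(1-\tau_k)\big(e_{k-1}^2/e_k^2-1\big)\ge\kappa\tau_k\qquad(k>k_2).\tag{A.3}$$
Choose $P\ge2$ with
$$P^2\prod_{i=1}^{k_2}(1-\tau_i)\ge q^3(1+4\delta),\qquad P^2(1-2\delta)>1 .$$
Since $f\ge0$ and $C_0=P^2t^2/2$, the first condition gives $C_k\ge\underline C_k$ for $1\le k\le k_2$. For $k>k_2$, induction and (A.3) give
$$C_k\ge(1-\tau_k)\underline C_{k-1}+\tau_k(1-\kappa)\underline C_k\ge\underline C_k .$$
Finally, for $k=0$ and small $t$, the second condition on $P$ gives
$$f(x^1)+\delta\alpha_0\|\nabla f(x^0)\|^2\le(1+O(t))(1+2\delta P^2)\frac{t^2}2\le C_0 .$$
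Thus every trial step is accepted. ∎
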